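\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of the expansion of the giant component in percolated $(n,d,\lambda)$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular graph on $n$ vertices whose nontrivial
eigenvalues have absolute value at most $\lambda\le d/5$, and let $G_p$
keep each edge of $G$ independently with probability $p$. Ofek proved
that if $d$ is a large constant and $p\ge 5\lambda/d$, then with high
probability the giant component of $G_p$ has edge expansion at least
$\frac{\lambda}{61\log n}$. We give a short proof, which describes a set
by its boundary edges in $G_p$ and applies Markov's inequality to each
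description. It yields the bound $\frac{pd}{50\ln n}$ for every $d$ and
every $p\ge 5/d$.
\end{abstract}

\section{Introduction}

This note concerns the expansion that is left in an expander after its
edges fail at random. The \emph{edge expansion} of a graph $G=(V,E)$ is
\[
c_E(G)=\min_{S\subset V,\ 0<|S|\le |V|/2}\frac{|\partial S|}{|S|},
\]
where $\partial S$ is the set of edges joining $S$ to $V\setminus S$. An
$(n,d,\lambda)$ \emph{graph} is a $d$-regular graph on $n$ vertices,
$1\le d<n$, in which every adjacency eigenvalue but the first has
absolute value at most $\lambda$. The \emph{percolated} graph $G_p$ has
vertex set $V$ and contains each edge of $G$ independently with
probability $p$.

Frieze, Krivelevich and Martin \cite{fkm} showed that when
$\lambda=o(d)$ a giant component appears in $G_p$ around $p=1/d$. Alon,
Benjamini and Stacey \cite{abs} showed that on a bounded degree expander
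the giant component has edge expansion at least $1/\log_2 n$ if $p$ is
close to $1$. Ofek \cite{ofek} reached small values of $p$ under a
spectral assumption. His theorem states that if $d$ is a sufficiently
large constant, $\lambda=c\sqrt d<d/5$ and $p\ge 5c/\sqrt d$, then with
high probability the giant component has edge expansion at least
$\frac{c\sqrt d}{61\log n}$. The proof peels $G_p$ down to an expanding
core, and controls the discarded vertices by extracting and counting
``balanced'' trees. Diskin and Krivelevich \cite{dk} later studied
expansion at $p=(1+\epsilon)/d$, for small $\epsilon$ and
$\lambda/d\le\epsilon^4$.

The usual method in this area is a union bound over connected sets
\cite{abs,cp,dk}. It can be adapted to Ofek's setting, and this is the
shortest route to his theorem that we know from the literature. One
reduces to connected sets, treats the small ones separately, bounds the
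number of the others by enumerating trees, and weighs this number
against a binomial tail estimate. A second method is due to Pete
\cite[Appendix]{cp}, who works on infinite graphs. He deletes the few
retained boundary edges of a poorly expanding set, which turns it into a
component, and estimates the cost of this surgery. Large finite
components are then ruled out by the exploration process of Benjamini
and Schramm \cite{bs}. The recent thinning and sprinkling arguments
\cite{chs,dlrsv} remove the boundary by passing to a sparser percolation
instead.

\subsection{Our result}

\begin{thm}\label{thm:main}
Let $G$ be a graph on $n$ vertices with $c_E(G)\ge h$, and let
$ph\ge2$. W.h.p.\ $G_p$ has a component with more than $n/2$ vertices,
the edge expansion of this component is at least $\frac{ph}{20\ln n}$,
and every other component has at most $10\ln n$ vertices.
\end{thm}

\begin{corollary}\label{cor:ofek}
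Let $G$ be an $(n,d,\lambda)$ graph with $\lambda=c\sqrt d\le d/5$. If
$p\ge 5/d$, then w.h.p.\ $G_p$ has a unique giant component, whose edge
expansion is at least $\frac{pd}{50\ln n}$. In particular, if
$p\ge 5c/\sqrt d$, then w.h.p.\ the edge expansion of the giant
component is at least $\frac{c\sqrt d}{10\ln n}$.
\end{corollary}

The last statement contains Ofek's theorem, whether his logarithm is
natural or binary.

The main idea is that a proper subset of a component is determined by
its boundary in $G_p$. Writing down $k$ boundary edges takes only
$O(k\log n)$ bits, and a factor of $\log n$ is just what the theorem
allows us to lose. We therefore take the union bound over lists of
edges. All sets, small or large, connected or not, are then handled by
one inequality. The proof has no core, no enumeration of trees or
connected sets, and no change of the percolation measure. Its only
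probabilistic tools are Markov's inequality and the union bound.

The closest earlier argument is Pete's, and viewing a set as a component
once its boundary is removed is his idea. Our search is a variant of the
one in \cite{bs}, and the weight attached to it is the standard
exponential supermartingale behind Chernoff's bound. Our contribution is
the union bound over lists, and the resulting Lemma~\ref{lem:cut}.

\medskip
\noindent\textbf{Remarks:}
\begin{enumerate}
\item The parameters $d$, $\lambda$, $h$ and $p$ may depend on $n$ in
any way. The failure probability is $O(1/n)$, with an absolute constant.
\item Ofek \cite[Section 3]{ofek} asked about degrees proportional to
$n$, and about the gap between $p=1/d$ and $p=5c/\sqrt d$.
Corollary~\ref{cor:ofek} covers all degrees and narrows the gap to a
factor of $5$.
\end{enumerate}

\subsection{Notation}

Edges of $G_p$ are called \emph{retained}, and $\partial_pS$ is the set
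of retained edges in $\partial S$. We identify a component with its
vertex set. The abbreviation w.h.p.\ (with high probability) means with
probability tending to $1$ as $n\to\infty$.

\subsection{Spectral gap and edge expansion}

Eigenvalues enter only through two standard facts, the first of which is
due to Alon and Milman \cite{am}.

\begin{lemma}\label{lem:spectral}
Every $(n,d,\lambda)$ graph $G$ satisfies $c_E(G)\ge (d-\lambda)/2$ and
$\lambda\ge1$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix and let $|S|\le n/2$. The vector
$x=\mathbf 1_S-\frac{|S|}{n}\mathbf 1$ is orthogonal to $\mathbf 1$, so
\[
|\partial S|=x^{T}(dI-A)x\ge(d-\lambda)\|x\|^2\ge(d-\lambda)|S|/2 .
\]
Also $nd\le\operatorname{tr}A^2\le d^2+(n-1)\lambda^2$, so
$\lambda^2\ge d(n-d)/(n-1)\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ofek}]
Apply Theorem~\ref{thm:main} with $h=2d/5$. For the last statement, note
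that $p\ge5c/\sqrt d$ gives $pd\ge5\lambda\ge5$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof overview}

The theorem rests on the following inequality, which assumes nothing
about $G$ or $p$. It is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:cut}
Let $G$ be a graph on $n\ge3$ vertices. With probability at least
$1-\frac{2}{n-2}$, every nonempty subset $S$ of a component of $G_p$
satisfies
\[
\tfrac p2\,|\partial S|-|S|\ln2\ \le\ 3k\ln n,
\qquad\text{where } k=\max\{1,|\partial_pS|\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that the conclusion of Lemma~\ref{lem:cut} holds, and let $S$ be
a nonempty subset of a component with $|S|\le n/2$. Since
$|\partial S|\ge h|S|$ and $ph\ge2$, the left-hand side in the lemma is
at least $(1-\ln2)\frac{ph}{2}|S|\ge0.15\,ph|S|$. Hence
\[
k\ \ge\ \frac{ph}{20\ln n}\,|S| .
\]
If $S$ is a proper subset of its component, then $k=|\partial_pS|$, and
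this is the required expansion. If $S$ is the whole component, then
$k=1$, and so $|S|\le10\ln n$.

It remains to find a component with more than $n/2$ vertices. If there
is none, then for large $n$ all components have at most
$10\ln n\le n/10$ vertices. Collecting them one at a time gives a set
$U$ with $2n/5\le|U|\le n/2$ and $\partial_pU=\emptyset$. The
probability that such a set exists is at most
$2^n(1-p)^{2hn/5}\le2^ne^{-4n/5}<0.9^n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cut}}\label{sec:lemma}

Fix an order on the edges of $G$. Each list
$L=((u_1,v_1),\dots,(u_k,v_k))$ of $k\ge1$ ordered pairs of vertices
defines a search, as follows. Start with $R=\{u_1,\dots,u_k\}$. As long
as $G$ has an untested edge $uv$ with $u\in R$ and $v\notin R$,
\emph{test} the first such edge, that is, reveal whether it is retained.
If it is retained and $(u,v)$ is not in $L$, add $v$ to $R$. The search
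ends with $R$ equal to the set of vertices that can be reached in $G_p$
from $\{u_1,\dots,u_k\}$ without taking a step listed in $L$.

Suppose that the search tests $t$ edges, of which $r$ are retained, and
define its weight by
\[
W_L=e^{pt/2}\,2^{-r}.
\]
No edge is tested twice. So, given the past, each test multiplies the
current weight by a factor of expectation $e^{p/2}(1-p/2)\le1$. There
are at most $|E|$ tests, and therefore $\mathbb E[W_L]\le1$. There are
$n^{2k}$ lists of length $k$. By Markov's inequality and the union
bound, outside an event of probability
$\sum_{k\ge1}n^{2k}(2/n^3)^k=\frac2{n-2}$ we have
\begin{equation}\label{eq:weight}
W_L\le(n^3/2)^k\qquad\text{for every $k\ge1$ and every list $L$ of length $k$.}
\end{equation}

Fix an outcome of $G_p$ satisfying \eqref{eq:weight}, and a nonempty
subset $S$ of a component. Let $L$ list the edges of $\partial_pS$, each
written with its endpoint in $S$ first. If $\partial_pS$ is empty, so
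that $S$ is the whole component, let $L$ consist of one pair $(u,u)$
with $u\in S$. In both cases $L$ has length
$k=\max\{1,|\partial_pS|\}$.

The search defined by $L$ ends with $R=S$. Indeed, it never leaves $S$,
because every retained step out of $S$ is listed. It reaches all of $S$,
because every vertex of $S$ is joined to some $u_i$ by a retained path
inside $S$: follow a retained path towards the rest of the component
until it is about to leave $S$ (or, in the second case, a retained path
to $u$).

It follows that all edges of $\partial S$ are tested, so
$t\ge|\partial S|$. A tested edge that is retained either adds a vertex
to $R$ or lies in $\partial_pS$, so $r\le|S|+k$. Thus
\[
e^{p|\partial S|/2}\,2^{-|S|-k}\ \le\ W_L\ \le\ n^{3k}\,2^{-k},
\]
and taking logarithms proves the lemma. \qed

\section{Open problems}

We close with two questions that the argument leaves open.
\begin{enumerate}
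\item We made no attempt to optimize the constant $5$ in the condition
$p\ge5/d$. As a function of $\lambda/d$, how small can it be made while
the giant component keeps edge expansion $\Omega(1/\log n)$? The results
of \cite{dk} address small values of $\lambda/d$.
\item Lemma~\ref{lem:cut} loses a factor of $\log n$ on every set. For
large connected sets, the methods of \cite{cp,dk} avoid this loss. Is
there an equally short argument that gives both kinds of bound at once?
\end{enumerate}

\end{document}
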